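# Weighted Matching in the Poly-Streaming Model without a Time–Space Trade-off

Claude

*Autonomous unpublished manuscript*

## Abstract

In the poly-streaming model of Ullah, Ferdous and Pothen, $k$ processors read $k$ data streams concurrently. Their single-pass $(2+\varepsilon)$-approximation for *maximum weight matching* (MWM) on $n$ vertices needs either $\tilde O(n)$ time per edge or $\tilde O(kn)$ space.

We remove this trade-off. We give a deterministic algorithm with the same approximation ratio that takes $O(1)$ steps per edge and uses $O(n+k\operatorname{polylog} n)$ words. Both bounds hold in the worst case, under every schedule of the processors. At equal processor speeds, the runtime is $O(L_{\max}+n/k+\operatorname{polylog} n)$, where $L_{\max}$ is the length of the longest stream.

We also give versions for a CREW PRAM without locks or atomic operations, and a randomized synchronous version that uses only $O(n+k)$ words.

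## 1 Introduction

A graph too large to store may still be readable through many channels at once. The *poly-streaming model* [1] describes this situation: the edges are divided arbitrarily among $k$ streams, and $k$ processors with a small shared memory each read one stream. A good algorithm should keep up with all the streams while storing little more than its output.

The main theorem of Ullah, Ferdous and Pothen [1] gives a single-pass $(2+\varepsilon)$-approximation for MWM with runtime $\tilde O(L_{\max}+n)$. It offers a choice between

- $\tilde O(n+k)$ space with $\tilde O(n)$ per-edge processing time, and
- $\tilde O(kn)$ space with $O(1)$ per-edge processing time.

If every stream has length $\Omega(n)$, the first option takes $O(\log n)$ amortized time per edge. An appendix of [1] obtains runtime $\tilde O(L_{\max}+n/k)$ with $\tilde O(kn)$ space. These algorithms use locks, and their analysis assumes that the processors advance quasi-synchronously.

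We obtain all the favorable bounds at once, with no assumption on stream lengths. Throughout, $\varepsilon>0$ is a constant.

**Theorem 1.1.** *For every $k$, a deterministic single-pass poly-streaming algorithm computes a $(2+\varepsilon)$-approximate MWM using reads, writes, compare-and-swap and fetch-and-add. Under every schedule of the processors,*

- *each processor takes $O(1)$ steps per edge in the worst case, and*
- *the space used is $O(n+k\operatorname{polylog} n)$ words.*

*If the processors run at equal speeds, the runtime is $O(L_{\max}+n/k+\operatorname{polylog} n)$.*

The streaming phase is thus *wait-free*: delaying any set of processors neither blocks the others nor causes the memory to grow. The next result shows that the improvement over [1] does not depend on stronger hardware.

**Theorem 1.2.** *On a CREW PRAM with no locks or atomic operations, a $(2+\varepsilon)$-approximate MWM can be computed in a single pass in each of the following ways.*

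*(a) Deterministically, for any integer $2\le R\le n$, with $O(\log_R n)$ per-edge time, $O(n+kR\operatorname{polylog} n)$ words, and runtime $O\big((L_{\max}+n/k+R\operatorname{polylog} n)\log_R n\big)$.*

*(b) With randomization, using $\tilde O(n+k)$ words. With high probability, every edge takes $O(1)$ time and the runtime is $O(L_{\max})+\tilde O(1+n/k)$.*

With $R=2$, part (a) lowers the per-edge time at $\tilde O(n+k)$ space from $\tilde O(n)$ to $O(\log n)$. For $k\le n^{1-\delta}$ with constant $\delta>0$, the choice $R=\lceil n^{\delta/2}\rceil$ gives $O(1)$ per-edge time and $O(n)$ words.

Finally, randomization removes the last polylogarithmic factor from the space.

**Theorem 1.3.** *On a synchronous machine with concurrent writes and fetch-and-add, a randomized single-pass algorithm computes a $(2+\varepsilon)$-approximate MWM in $O(n+k)$ words, for every $k$. With high probability, every edge takes $O(1)$ time and the runtime is $O(L_{\max}+n/k+\log n)$.*

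In the randomized results, the approximation ratio and the space bound hold with certainty.

**Optimality.** Holding the output requires $\Omega(n)$ words [3], and the processors' states occupy $\Omega(k)$ words. Reading the input takes time $L_{\max}$, which is at least $n/(2k)$ if no vertex is isolated. Assadi, Jiang and Xiang [4] proved that no single-pass algorithm with $\tilde O(n)$ space achieves a constant ratio below $2$, even with randomization on unweighted bipartite graphs. Since all edges may lie in one stream, their bound applies here whenever $k=\tilde O(n)$.

Hence, for $k\le n/\operatorname{polylog} n$, Theorem 1.1 is optimal in every parameter, up to $\varepsilon$ and constant factors. For larger $k$, it leaves a polylogarithmic factor in the space. We remove that factor only in the randomized synchronous setting of Theorem 1.3.

**Organization.** Section 2 fixes the model and discusses earlier work. Section 3 develops a batch algorithm and proves Theorem 1.2. Section 4 makes it wait-free and proves Theorem 1.1. Section 5 proves Theorem 1.3, and Section 6 concludes.

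## 2 The Poly-Streaming Model

**Data Streams.** The input has $n$ vertices and $m$ edges, with integer weights $1\le w_e\le W$. Parallel edges are allowed, but loops are not. The edges are distributed and ordered arbitrarily. We assume that $k,m,W\le n^{O(1)}$.

**Processors.** A *step* is one word operation or one access to shared memory. Compare-and-swap (CAS) replaces the content of a cell if it equals a given value. Fetch-and-add (FAA) adds to a counter and returns its old value. As in the superstep analysis of [1], an access has constant cost regardless of contention. In the asynchronous setting, an adversary interleaves the steps.

**Space.** A word has $O(\log n)$ bits, enough for an edge and a constant number of counters. We count both shared and private memory. Memory is initialized in a preprocessing phase, before the streams are opened.

**Per-Item Processing Time.** This is the largest number of steps that a processor takes between reading one edge and being ready for the next. It includes all work done on behalf of other edges.

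**Runtime.** The runtime covers preprocessing, streaming and post-processing, when every processor takes one step per time unit and edges are available on demand. "With high probability" means with probability $1-n^{-c}$, for any chosen constant $c$.

### 2.1 Novelty and Significance

**Streaming Computation.** Like [1], we build on the local-ratio algorithm of Paz and Schwartzman [2]. We also use the per-vertex cap of Ghaffari and Wajc [3]. Processing a stream in parallel batches is an established idea [5]. Parallel batch-dynamic algorithms [6] and asynchronous single-pass algorithms [7] are known for unweighted maximal matching.

**Parallel Computation.** Randomized parallel local-ratio algorithms are due to Koufogiannakis and Young [8] and to Harvey, Liaw and Liu [9]. Theorem 1.2(b) uses the filtering argument of Lattanzi et al. [10]. Our Lemma 3.3 is a deterministic, linear-work local-ratio step. It combines the degree orientation of Israeli and Itai [11] with bit-by-bit rounding along alternating paths, as in [12, 13].

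Ghaffari and Jiang [14] compute maximal matchings deterministically with linear work, given adjacency arrays. A stream does not supply such arrays, and they note that linear-work parallel integer sorting is open. Grouping edges by endpoint is the only source of the parameter $R$ in Theorem 1.2(a).

**Asynchronous Computation.** Section 4 uses the progress trees of Kanellakis and Shvartsman [15], the two-phase PRAM simulation of Kedem, Palem and Spirakis [16], and the repeated CAS of Afek, Dauber and Touitou [17]. Alistarh et al. [18] proved the existence of a deterministic task allocator with additive overhead $k\operatorname{polylog} n$. Using CAS and FAA, we give an explicit, reusable allocator that fits our space bound.

## 3 Algorithms for Synchronous Processors

### 3.1 Preliminaries

**Parallel primitives.** On a CREW PRAM with $P$ processors, the following operations on $s\le n^{O(1)}$ items take deterministic time $O(s/P+\operatorname{polylog} n)$ and space $O(s+P)$.

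1. Prefix sums, segmented sums and order-preserving compaction [19].
2. Finding the median of each segment of a segmented list. Long segments use Cole's linear-work selection [20], with processors in proportion to their lengths. Segments shorter than $\log^2 n$ are packed together and treated sequentially.
3. Given items that are each linked to at most two others, listing every resulting path or cycle in order. This is done by list contraction [19, 21].

To *group* items with keys in $[2n]$ is to make equal keys consecutive. A machine has *grouping cost* $(\gamma,D)$ if it groups $s$ items in time $O(\gamma(s/P+D))$.

**Lemma 3.1.** *For $2\le R\le n$, a CREW PRAM has grouping cost $(\log_R n,\ R+\log n)$, using space $O(s+PR)$.*

*Proof.* Use radix sort in base $R$. In each of the $O(\log_R n)$ passes, every processor counts the digits in its block of $\lceil s/P\rceil$ items. A prefix sum over the $PR$ counts then gives every item its position. ∎

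**Local ratio.** Fix $\eta\le\min\{1,\varepsilon\}/8$ with $1/\eta$ an integer, and let $\beta=\lceil\log_{1+\eta}(1/\eta)\rceil$. Each vertex $v$ has a dual variable $\alpha_v$, initially $0$.

An edge $e=\{u,v\}$ is *live* if $w_e>(1+\eta)(\alpha_u+\alpha_v)$, and *dead* otherwise. Its *residual* is $r_e=w_e-\alpha_u-\alpha_v$. To *push* a live edge is to place it on a stack and add its *gain* $g_e=r_e$ to both $\alpha_u$ and $\alpha_v$.

A push kills the pushed edge and multiplies each of its two duals by at least $1+\eta$. Duals remain in $\{0,\dots,W\}$ and never decrease, so dead edges stay dead. The edges of a matching can be pushed simultaneously, and we call such a set a *layer*.

A pushed edge is *retained* if it is among the last $\beta$ edges pushed at each of its endpoints. At most $\beta n/2$ edges are retained. The next lemma is essentially from [2, 3].

**Lemma 3.2.** *Suppose that, after some sequence of pushes, all input edges are dead. Scan the retained edges from last to first, and add each to $M$ if both its endpoints are unmatched. Then $M$ is a $(2+\varepsilon)$-approximate MWM.*

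*Proof.* Let $\Gamma$ be the total gain, so that $\sum_v\alpha_v=2\Gamma$. Every edge of an optimal matching $M^*$ is dead, so $w(M^*)\le2(1+\eta)\Gamma$.

The pushes at $v$ other than the last $\beta$ have total gain at most $(1+\eta)^{-\beta}\alpha_v\le\eta\alpha_v$. Hence the retained edges have total gain at least $(1-2\eta)\Gamma$.

The weight of a pushed edge is at least its own gain plus the gains of all earlier pushed edges that meet it. Every retained edge is in $M$ or meets a later edge of $M$. Therefore $w(M)\ge(1-2\eta)\Gamma$. The ratio is at most $2(1+\eta)/(1-2\eta)\le2+8\eta$. ∎

### 3.2 The Algorithm

Lemma 3.2 allows pushes in any order, so we choose an order in which each layer kills many edges. A push of gain $g$ at $v$ kills every edge at $v$ whose residual is at most $g$. We therefore look for a matching that gives many vertices an edge of at least median residual.

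Let $F$ be a list of live edges, and let $d_v$ be the degree of $v$ in $F$. The *owner* of an edge is its endpoint with the lexicographically larger pair $(d_v,v)$. Let $o_v$ be the number of edges owned by $v$.

> **Select-Layer$(F)$**
>
> 1. For each owner $v$, let $\mu_v$ be the $\lceil o_v/2\rceil$-th smallest residual among its owned edges. Those with residual at least $\mu_v$ are *candidates*.
> 2. Give each candidate $e$ of $v$ the *value* $o_v$, and set $x_e=2^{-j_v}$, where $j_v=\lceil\log_2d_v\rceil$. Regard $e=\{v,u\}$ as joining the nodes $v^+$ and $u^-$ of a bipartite graph.
> 3. For $j=\max_v j_v$ down to $1$:
>    - (a) Let $E_j=\{e:x_e=2^{-j}\}$. At each node, pair up the incident edges of $E_j$, leaving at most one unpaired. This links $E_j$ into paths and even cycles.
>    - (b) Color each path and cycle alternately. Double $x_e$ on the color of larger total value, and set $x_e=0$ on the other color.
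> 4. The edges with $x_e=1$ form vertex-disjoint paths in the input graph. Color each path alternately, keep the color of larger total value, and return the kept edges.

> **Process-Batch$(F)$**
>
> 1. Delete the dead edges from $F$.
> 2. While $F\neq\emptyset$, push Select-Layer$(F)$ and delete the dead edges from $F$.
> 3. Delete from the stack the edges that are no longer retained.

Each vertex counts its pushes, and each stack entry records its layer and its ordinal at both endpoints. Step 3 is then an order-preserving compaction.

> **Process-Stack**
>
> 1. For each nonempty layer, from last to first, add to $M$ all its edges whose endpoints are both unmatched.
> 2. Return $M$.

### 3.3 Analyses

**Lemma 3.3.** *If $F$ consists of $s\ge1$ live edges, Select-Layer returns a matching whose push kills at least $s/32$ of them. It takes time $O(\gamma(s/P+D\operatorname{polylog} n))$.*

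*Proof.* **Feasibility.** An edge at $u$ has an owner of degree at least $d_u$. Thus, initially, the sum of $x_e$ at every node is at most $1$.

At the start of iteration $j$, every $x_e$ is a multiple of $2^{-j}$. The iteration preserves the contribution of each pair. At a node with an unpaired edge, the sum is an odd multiple of $2^{-j}$. It is therefore at most $1-2^{-j}$, and doubling that edge keeps it at most $1$.

After Step 3, each vertex consequently owns at most one edge with $x_e=1$ and is the other endpoint of at most one. Along these edges, the pair $(d_v,v)$ decreases strictly from the owner to the other endpoint. They therefore form vertex-disjoint paths, and Step 4 returns a matching.

**Progress.** Owner $v$ has at least $o_v/2$ candidates. By the Cauchy–Schwarz inequality, initially
$$
\sum_e \operatorname{value}(e)\,x_e\ \ge\ \sum_v o_v\cdot\frac{o_v}{2}\cdot\frac1{2d_v}\ \ge\ \frac14\cdot\frac{(\sum_vo_v)^2}{\sum_vd_v}\ =\ \frac s8 .
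$$
Step 3 never decreases this sum, so the returned matching has total value at least $s/16$.

Pushing a candidate of $v$ raises $\alpha_v$ by at least $\mu_v$. This kills at least $o_v/2$ of the edges owned by $v$. The returned edges have distinct owners, so at least $s/32$ edges die.

**Time.** Let $q_j$ be the number of paths with an odd number of edges in iteration $j$. That iteration doubles at most $(|E_j|+q_j)/2$ edges.

Every odd path has an unpaired end at some node $v^+$. This node has at most one unpaired end per iteration, and it has none when $j>j_v$. Hence $\sum_jq_j\le\sum_vj_v\le\sum_v d_v=2s$. It follows that
$$
\sum_j|E_j|\le s+\tfrac12\sum_j\big(|E_j|+q_j\big),\qquad\text{so}\qquad\sum_j|E_j|\le4s .
$$

We group the candidates once by $j_v$. The list $E_j$ is then one of these groups together with the edges doubled in the previous iteration. Iteration $j$ uses $O(1)$ groupings and primitives on $O(|E_j|)$ items, and there are $O(\log n)$ iterations. Steps 1, 2 and 4 use $O(1)$ groupings and primitives on $O(s)$ items. ∎

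**Lemma 3.4.** *On a list of $s$ edges, of which $s'$ are live, Process-Batch kills all the edges and pushes $O(\log n)$ layers. It takes time*
$$O\big((s+n)/P+\gamma(s'/P+D\operatorname{polylog} n)\big)$$
*and space $O(s+n+P)$, apart from the space for grouping. If $\lambda$ layers have been pushed in total, Process-Stack takes time $O(n/P+\lambda+\operatorname{polylog} n)$.*

*Proof.* By Lemma 3.3, the length of $F$ decreases geometrically in Step 2. The stack has $O(n)$ entries before the call and gains at most $s'$.

Process-Stack finds the layer boundaries by compaction. A layer is a matching, so one of size $a$ is handled in time $O(a/P+1)$ with exclusive writes. ∎

**Proof of Theorem 1.2.** Take $P=k$ and divide time into *epochs*. During an epoch, the processors jointly process a buffer of $B=kb$ edges. At evenly spaced moments, each of them also reads its next $b$ edges into a second buffer. The buffers then exchange roles. A processor whose stream has ended supplies empty entries. After the last buffer, we run Process-Stack, and Lemma 3.2 gives the approximation ratio.

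(a) Let $b=\lceil n/k\rceil+R\operatorname{polylog} n$, for a sufficiently large power of the logarithm. By Lemmas 3.1 and 3.4, an epoch takes time $O(b\log_Rn)$, and the space is $O(B)$. This gives $O(\log_R n)$ time per edge. There are $O(L_{\max}/b+1)$ epochs, each with $O(\log n)\le O(b)$ layers. Process-Stack therefore takes time $O(L_{\max}+b)$.

(b) Take $R=2$, and let $\sigma=\Theta(\log n)$ be a power of two. Choose $b=\tilde O(1+n/k)$ to be a multiple of $\sigma$ that exceeds a sufficiently large power of $\log n$ and satisfies
$$B\ge\sigma^2n\,(1+\ln(W+1)).$$
Sample one position uniformly from each block of $\sigma$ positions of the buffer. Run Process-Batch on the sample, and then on the whole buffer.

Fix a vector in $\{0,\dots,W\}^n$ under which more than $B/\sigma$ edges of the buffer are live. The sample misses all of them with probability at most $e^{-B/\sigma^2}$. The dual vector after the first call makes every sampled edge dead. By a union bound, it leaves more than $B/\sigma$ live edges with probability at most $(W+1)^ne^{-B/\sigma^2}\le e^{-n}$.

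Otherwise, both calls take time $O(b)$ by Lemma 3.4. A union bound over the epochs and the accounting in (a) finish the proof. A failure only lengthens an epoch. ∎

## 4 Algorithms for Asynchronous Processors

We now run Process-Batch as a shared *background* computation, to which a processor contributes a constant number of steps whenever it reads an edge. The background computation will finish a batch after $O(B)$ steps in total, whoever takes them. The streams therefore cannot outrun it.

### 4.1 Preliminaries

A *tagged cell* holds a pair (tag, value), with initial tag $-1$. It has a *clock*, which is a nondecreasing integer obtained by reading a shared counter. The cell is changed only by the following routine, which is called only after the clock has reached $i$.

> **Put$(z,i,x)$.** Repeat twice:
>
> 1. Read $z$. If its tag is at least $i$, return.
> 2. If the clock of $z$ exceeds $i$, return.
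> 3. Apply CAS to change $z$ from the content just read to $(i,x)$.

**Lemma 4.1.** *If the clock of $z$ equals $i$ when Put$(z,i,x)$ returns, then $z$ has tag $i$. Once $z$ has tag $i$, it does not change while its clock equals $i$.*

*Proof.* Every change increases the tag, and the tag never exceeds the clock. This proves the second claim.

Suppose the tag is below $i$ on return. Then both CAS operations failed, so $z$ changed during each repetition. The second change was made by a call with a tag $i'<i$. That call read a content written no earlier than the first change. It therefore executed Step 2 when the clock was already $i$, and returned there. This is a contradiction. ∎

### 4.2 The Background Computation

Let $H$ be the least nonnegative integer with $2^H\ge4k(H+1)^2$, and set
$$
N=2^H,\qquad K=4k(H+1),\qquad T=(H+1)^3,\qquad P=NT .
$$
Then $H=O(\log n)$ and $P=O(k\operatorname{polylog} n)$.

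The computation is a sequence of *phases*. In each phase, $N$ *tasks* of $O(T)$ steps each must be executed. A task may be executed several times.

A phase has *rounds* $j=1,\dots,H+1$, and each round has *stages* $h=0,\dots,H$. Each stage of round $j$ has $K_j$ *tickets*, where $K_1=N$ and $K_j=K$ for $j>1$. A processor repeatedly draws a ticket by FAA on one global counter, and performs the corresponding job. The ticket number determines the phase, $j$, $h$, and an index $0\le i<K_j$.

The current phase is that of the most recent ticket. It is the clock of every tagged cell in this subsection, and a job uses its own phase as the tag in every Put. After each shared access, a job checks the counter and is abandoned if its phase has ended. Thus it acts only on data read during its own phase.

The tasks are the leaves of a complete binary tree of height $H$. Each node $y$ has tagged cells $Z_1[y],\dots,Z_{H+1}[y]$.

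> **Get$(j,y)$**
>
> 1. Let $x$ be the number of leaves below $y$, counting $y$ if it is a leaf.
> 2. For $a=1,\dots,j$: Put $x$ into $Z_a[y]$, and then set $x$ to the value of $Z_a[y]$.
> 3. Return $x$.

> **Job$(j,h,i)$**
>
> 1. Let $c=\text{Get}(j-1,\text{root})$. If $c=0$, stop. Otherwise let the *rank* be $\rho=i\bmod c$.
> 2. Descend from the root to height $h$ as follows. Let $c',c''$ be the values of $\text{Get}(j-1,\cdot)$ at the left and right child. If $\rho<c'$, go left. If $c'\le\rho<c'+c''$, subtract $c'$ from $\rho$ and go right. Otherwise stop.
> 3. Let $y$ be the node reached. If $h=0$, execute task $y$ and then Put $0$ into $Z_j[y]$. If $h>0$, Put into $Z_j[y]$ the sum of $\text{Get}(j,\cdot)$ over the two children of $y$.

**Lemma 4.2.** *Under every schedule, each task of a phase is executed completely at least once during that phase. The processors take $O(P)$ background steps in total during the phase.*

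*Proof.* Fix a phase. Let $c_0(y)$ be the number of leaves below $y$. Let $c_j(y)$ be the value that $Z_j[y]$ receives with this phase's tag during the phase, or $c_{j-1}(y)$ if it receives none. By Lemma 4.1, every call Get$(j,y)$ completed in the phase returns $c_j(y)$.

Call $y$ *computed* in round $j$ if this value was written by the Put in Step 3 of a job. In that case, $c_j(y)$ is $0$ at a leaf and is the sum over the children at an inner node. In all other cases, $c_j(y)=c_{j-1}(y)$. Induction on $j$, and then on the height, gives
$$
c_j(y)\le c_{j-1}(y),\qquad c_j(y)\ge c_j(y')+c_j(y'') \tag{1}
$$
where $y',y''$ are the children of $y$. In particular, in round $j$ exactly $c_{j-1}(y)$ ranks lead to $y$.

Call a ticket *late* if its job is unfinished when the first ticket of the next stage is drawn. A processor holds one ticket at a time, so each stage has at most $k$ late tickets. Call a rank *bad* in round $j$ if, in some stage of that round, all tickets with this rank are late.

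Let $y$ have height $h$. Calls to Get can write to $Z_j[y]$ only from stages after $(j,h)$. So if a ticket of stage $(j,h)$ leads to $y$ and is not late, then $y$ is computed. Consequently, if $y$ is not computed, all $c_j(y)=c_{j-1}(y)$ ranks leading to $y$ are bad. By induction on the height, $c_j(y)$ is always at most the number of bad ranks leading to $y$.

Let $c=c_{j-1}(\text{root})$, and suppose $0<c\le K_j$. Every rank has at least $K_j/(2c)$ tickets in each stage. Hence
$$
c_j(\text{root})\le(H+1)\,k\cdot\frac{2c}{K_j}=\frac{K}{2K_j}\,c .
$$
The first round gives $c_1(\text{root})\le K/2\le N/2$. Each of the other $H$ rounds at least halves this count, so $c_{H+1}(\text{root})=0$. By (1), every leaf has count $0$. A leaf first receives $0$ only after its task has been executed completely.

There are $N+HK\le2N$ jobs with $h=0$, each of $O(T+H^2)$ steps. There are at most $2NH$ other jobs, each of $O(H^2)$ steps. Abandoning jobs of earlier phases costs $O(k)$ steps. The total is $O(NT)$. ∎

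We use the phases to simulate a *virtual machine*, which is a PRAM with $P$ processors and arbitrary resolution of concurrent writes. A virtual processor may also read an *external* cell, which can change at any time, or apply FAA to an external counter.

**Lemma 4.3.** *One virtual step can be simulated with $\Theta(P)$ background steps, with $O(P)$ additional space. Every value obtained from an external cell comes from an access made during that virtual step, although the access may be repeated with its other results discarded. The virtual machine has grouping cost $(1,\log n)$, using space $O(s+n+P)$.*

*Proof.* The virtual memory and the states of the virtual processors are stored in tagged cells. Each task serves $T$ virtual processors, and a virtual step takes two phases.

In the first phase, the task reads the state of each of its virtual processors and performs its read or FAA. It Puts the new state and any write request into that processor's scratch cell. In the second phase, the task reads each scratch cell and carries out the state update and the write with Put.

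By Lemmas 4.1 and 4.2, every target of these Puts has the phase's tag before the phase ends. Any CAS on it delayed beyond the phase therefore fails. Thus the states and the virtual memory are constant during the first phase, and the scratch cells are constant during the second. The first successful Put fixes the outcome for each cell, so the result is a legal virtual step. It takes $O(P)$ steps by Lemma 4.2, and at least $P$ steps because every task is executed.

For grouping, give each key $\kappa$ an external counter. Perform the following operations in order, finishing each for all items before starting the next.

1. The items elect one leader per key by concurrent writes.
2. The leader of $\kappa$ reads its counter, obtaining $a_\kappa$.
3. Each item increments the counter of its key by FAA, obtaining a number $t$.
4. The leader reads the counter again, obtaining $b_\kappa$.

The items with key $\kappa$ hold distinct numbers in $[a_\kappa,b_\kappa)$. Repeated or delayed FAA operations may leave gaps. However, each increment is a background step, and the operations above span $O(s/P+1)$ virtual steps. Hence $\sum_\kappa(b_\kappa-a_\kappa)=O(s+P)$.

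Allocate a cleared segment of length $b_\kappa-a_\kappa$ to each key by prefix sums. Write each item at offset $t-a_\kappa$ in its segment, and compact. ∎

### 4.3 The Algorithm

Choose $B=O(n+k\operatorname{polylog} n)$ to be at least $n$, $4k$ and $P\operatorname{polylog} n$, for a sufficiently large power of the logarithm. Let $Q=B-k$. The following objects are external to the virtual machine:

- a *mailbox* $A[\ell]$ for each processor $\ell$;
- a *ring* $X[0],\dots,X[Q-1]$ of tagged cells;
- two counters, *slot* and *done*.

The clock of $X[a]$ is the largest number congruent to $a$ modulo $Q$ that has been drawn from *slot*, or $-1$ if there is none.

The virtual machine repeats the following epoch.

> **Epoch**
>
> 1. Read *done*.
> 2. Copy all mailboxes.
> 3. Then copy all cells of the ring.
> 4. Run Process-Batch on the copied edges.

After the first epoch that reads $\textit{done}=k$, it runs one more epoch, runs Process-Stack, and halts.

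By Lemmas 3.4 and 4.3, an epoch has $O(B/P)$ virtual steps. It therefore contains at most $c^*B$ background steps, for some integer constant $c^*$. The physical processors run the following program.

> **PS-MWM-WF$(\ell)$**
>
> 1. For each edge $e$ of stream $\ell$:
>    - (a) Write $e$ to $A[\ell]$.
>    - (b) Draw a number $t$ from *slot* by FAA.
>    - (c) Put$(X[t\bmod Q],t,e)$.
>    - (d) Take $8c^*$ background steps, resuming from where this processor last stopped.
> 2. Increment *done*, and pause until it equals $k$.
> 3. Take background steps until the virtual machine has halted.

### 4.4 Analyses

**Lemma 4.4.** *Under every schedule, every input edge is copied in some epoch.*

*Proof.* A processor takes $8c^*$ background steps between consecutive draws from *slot*. So the number of draws during two consecutive epochs is at most
$$k+\frac{2c^*B}{8c^*}\le \frac B2<Q .$$

Suppose processor $\ell$ draws $t$ for edge $e$ during some epoch. There is a next epoch, by the halting rule. The number $t+Q$ is not drawn before that next epoch ends.

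In that epoch, the copy of $A[\ell]$ is read after $e$ was written there. If it contains $e$, we are done. Otherwise, processor $\ell$ had already moved to another edge, so its Put for $e$ had returned. Only that call uses tag $t$. By Lemma 4.1, the cell $X[t\bmod Q]$ holds $e$ from that return until the epoch ends. Step 3 of the epoch therefore copies $e$. ∎

**Proof of Theorem 1.1.** Only input edges are pushed, and copying an edge more than once is harmless. By Lemmas 3.4 and 4.4, all input edges are dead at the end. Lemma 3.2 gives the approximation ratio.

Each edge costs $O(1)$ steps in Step 1 of PS-MWM-WF, none of which waits for another processor. The space is $O(B+P)=O(B)$.

It remains to bound the runtime at equal speeds. Preprocessing takes time $O(B/k)$. Streaming takes time $O(L_{\max})$ and contains $O(m)$ background steps. Afterward, at most three epochs remain to be completed, which costs $O(B)$ steps.

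By Lemma 4.3, the number of virtual steps up to this point is $O((m+B)/P)$. This also bounds the number of layers. Process-Stack therefore costs $O(m+B)$ background steps. All $k$ processors share the post-processing, which takes time $O((m+B)/k)=O(L_{\max}+B/k)$.

The total number of background steps is $O(m+B)$ under every schedule, so all counters and tags fit in a word. ∎

## 5 An Algorithm with Optimal Space

The factor $\operatorname{polylog} n$ in the space pays for edges that arrive while a batch is being processed. To remove it, we select a layer in constant depth. In this section the processors are synchronous, may write concurrently, may use FAA, and may draw uniform random integers.

Grouping $s$ items now takes time $O(s/k+1)$. The items clear the counters of their keys and obtain ranks by FAA. One item per key then reserves a segment by FAA. Compaction without preserving order is a special case.

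**Lemma 5.1.** *Given $s$ live edges, in time $O(s/k+1)$ and space $O(s+n+k)$ we can find a matching whose push kills at least $s/512$ of them with probability $1-O(s^{-0.1})$.*

*Proof.* Define degrees and owners as in Section 3.2. Call an edge *heavy* if its owner has degree above $s^{0.9}$, and *light* otherwise. Let $F'$ be the larger of the two classes, so that $|F'|\ge s/2$.

For $e\in F'$ with owner $v$, let $p_e=1/(4d_v)$. Let $\pi_e$ be the number of edges owned by $v$ whose residual is at most $r_e$. The algorithm does not compute $\pi_e$.

In a *trial*, each owner independently proposes at most one of its edges in $F'$, choosing $e$ with probability $p_e$. A proposal *wins* if no other proposal meets it. The winners form a matching whose push kills at least $Y=\sum_{e\text{ wins}}\pi_e$ edges, and $Y\le s$.

At every vertex, the probabilities $p_e$ sum to at most $1/4$. Thus $e$ wins with probability at least $p_e/2$. Summing over the owners of edges in $F'$ gives
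$$
\mathbb E Y\ \ge\ \sum_v\frac{o_v^2}{2}\cdot\frac1{8d_v}\ \ge\ \frac1{16}\cdot\frac{(s/2)^2}{2s}\ =\ \frac{s}{128}.
$$

**Light edges.** Run one trial, detecting conflicts with counters at the endpoints. Let $Y_v$ be the value of $Y$ when the proposal of $v$ is omitted. A proposal $e$ adds at most $\pi_e$ and removes at most two winners, each of which meets $e$. The Efron–Stein inequality, in the form $\operatorname{Var}Y\le\sum_v\mathbb E(Y-Y_v)^2$ [22, Theorem 3.1], gives
$$
\operatorname{Var}Y\le3\sum_{e}p_e\Big(\pi_e^2+\sum_{f\text{ meets }e}p_f\pi_f^2\Big)\le\frac92\sum_fp_f\pi_f^2=O(s^{1.9}).
$$
The last step uses $p_f\pi_f\le1/4$ and $\pi_f\le s^{0.9}$. By Chebyshev's inequality, $Y\ge s/256$ with probability $1-O(s^{-0.1})$.

**Heavy edges.** There are at most $2s^{0.1}$ owners. Run $\lceil s^{0.1}\rceil$ independent trials, detecting conflicts by comparing all pairs of proposals within each trial. Since $Y\le s$ and $\mathbb EY\ge s/128$, each trial has $Y\ge s/256$ with probability at least $1/256$. So some trial does, except with probability $e^{-\Omega(s^{0.1})}$.

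Estimate $Y$ for every trial from $\lceil\sqrt s\rceil$ independent uniform samples of the $s$ edges. A sampled edge counts if its owner has a winning proposal whose residual is at least as large. By Hoeffding's inequality, all the scaled estimates have error at most $s/1024$, except with probability $e^{-\Omega(\sqrt s)}$. Find the largest estimate by comparing all pairs, and return that trial. It has $Y\ge s/512$.

Both cases consist of $O(1)$ parallel steps with $O(s)$ operations each. ∎

**Proof of Theorem 1.3.** Let $b=\lceil n/k\rceil$ and $B=2kb=O(n+k)$. Maintain a pool of at most $B$ live edges. A *round* pushes the matching of Lemma 5.1 and removes the dead edges from the pool. For pools below a sufficiently large constant size, it pushes a single edge instead. Each vertex stores its last $\beta$ pushed edges in a circular array.

**Streaming.** During an epoch, we run rounds until the pool has at most $B/2$ edges. Meanwhile, each processor reads $b$ edges into a buffer. The live buffered edges then join the pool. The space is always $O(B)$.

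An epoch needs only $O(1)$ successful rounds, and each round fails with conditional probability $O(n^{-0.1})$. For any constant $c$, therefore, $O(1)$ rounds suffice with probability $1-n^{-c}$. With high probability, all epochs take time $O(b)$, which is $O(1)$ per edge.

**Emptying the pool.** When the streams end, we run rounds until the pool is empty. While it has at least $\sqrt n$ edges, every $O(1)$ rounds shrink it by a constant factor with high probability. This takes time $O(B/k+\log n)$. After that, each round succeeds with probability at least $1/2$. With high probability, $O(\log n)$ further rounds suffice, each taking time $O(\sqrt n/k+1)$.

**Constructing the matching.** Each retained edge finds the preceding and following retained edges at its endpoints in $O(1)$ time. An unhandled edge is *ready* when its following edges have been handled. The ready edges form a matching, so we apply the rule of Lemma 3.2 to all of them at once. We then use FAA to notify the preceding edges and collect the next ready set.

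This produces the matching of Lemma 3.2. The number of iterations is at most the number of layers, which is $O(L_{\max}/b+\log n)$ with high probability. Hence this last part also takes time $O(L_{\max}+n/k+\log n)$. ∎

## 6 Conclusion

Constant per-edge time and $\tilde O(n+k)$ space are compatible for $(2+\varepsilon)$-approximate MWM. They can be achieved together deterministically, for every $k$, every distribution of the edges, and every schedule.

Two questions remain open. The first is whether a deterministic wait-free algorithm can use $O(n+k)$ words when $k>n/\operatorname{polylog} n$. The second is whether Theorem 1.2(b) can be derandomized for all $k$. A deterministic linear-work, linear-space grouping algorithm of polylogarithmic depth on a CREW PRAM would suffice for the latter. Our results are theoretical, and they do not address the communication bounds for non-uniform memory in [1].
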